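\documentclass[11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\nd}{\nobreakdash-\hspace{0pt}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\title{An elementary proof that finite equivariant bundles are \'etale trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Suppose that a complex Lie group $H$ acts on a complex analytic space $X$, and that each invariant holomorphic function is constant on $X_{\mathrm{red}}$. Biswas and O'Sullivan showed, using the splitting theorem for tensor categories, that an equivariant vector bundle $E$ on $X$ satisfies a non-trivial relation $f_1(E)\cong f_2(E)$ exactly when an equivariant finite \'etale covering makes it equivariantly trivial. We give a short proof which uses no tensor categories. The covering is cut out of the frame bundle of $E$ by conditions on the matrix of the given isomorphism.
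\end{abstract}

\maketitle

\section{Introduction}

A polynomial $f(t)=\sum_i a_it^i$ with nonnegative integer coefficients can be evaluated on a vector bundle $E$ by putting $f(E)=\bigoplus_i (E^{\otimes i})^{\oplus a_i}$. One calls $E$ finite when $f_1(E)\cong f_2(E)$ for some such polynomials $f_1\ne f_2$. Over a complex projective variety, the finite bundles are those which become trivial on a finite \'etale covering. That the latter are finite goes back to Weil \cite{We}, and the converse is due to Nori \cite{No1}, \cite{No2}.

Nori's theorem was carried over to compact K\"ahler manifolds in \cite{BHS}, to compact manifolds with a Gauduchon astheno-K\"ahler metric in \cite{BP}, and to all compact complex manifolds in \cite{Bi}. Biswas and O'Sullivan \cite{BO1} then treated spaces $X$ which need not be compact or reduced, and on which a complex Lie group $H$ acts. In their terminology, an $H$\nd equivariant bundle $E$ is \emph{$H$\nd finite} if there is an equivariant isomorphism $f_1(E)\cong f_2(E)$ with $f_1\ne f_2$, and \emph{$H$\nd trivial} if there is an equivariant isomorphism $E\cong\sO_X^{\oplus r}$. The purpose of this note is to give an elementary proof of their theorem (see Theorem~\ref{t:main}).

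\begin{thm}[{\cite[Theorem~1.1]{BO1}}]\label{ti}
Let $X$ be a complex analytic space with a holomorphic action of a complex Lie group $H$. Assume that each $H$\nd invariant holomorphic function on $X$ becomes constant on $X_{\mathrm{red}}$. For an $H$\nd equivariant holomorphic vector bundle $E$ on $X$, the following are equivalent:
\begin{enumerate}
\item $E$ is $H$\nd finite;
\item $a^*E$ is $H$\nd trivial for some $H$\nd equivariant finite \'etale covering $a:X'\longrightarrow X$.
\end{enumerate}
\end{thm}

The proof in \cite{BO1} first shows that the ring of invariant functions is Henselian. It then passes to a semisimple quotient of a category of equivariant bundles, which is Tannakian by Deligne's criterion \cite{De}, and returns to bundles by the splitting theorem of Andr\'e--Kahn and O'Sullivan \cite{AK}, \cite{O1}, \cite{O2}. None of these steps is needed here, nor is the Krull--Schmidt property for bundles.

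We work instead with one isomorphism $f_1(E)\cong f_2(E)$. Each frame of a fibre of $E$ turns it into an invertible matrix, and $\GL_r(\C)$ acts on such matrices by change of frame. A norm estimate shows that \emph{every} stabiliser for this action is finite. All orbits are therefore closed, and invariant functions separate them. By the hypothesis on $X$, only one orbit can then occur. When $X$ is reduced, the frames giving one fixed matrix form the required covering. In general the fixed matrix is replaced by a small ball transverse to the orbit.

The tools are classical. It is standard in the theory of $G$\nd structures that a tensor with values in one orbit reduces the structure group to a stabiliser; see for example \cite{BD}. The device of applying invariant functions to a section of an associated bundle occurs in the work of Bogomolov \cite{Bo1} and of Ramanan and Ramanathan \cite{RR}, and the transverse ball is a rudimentary form of Luna's slice \cite{Lu}. Also related are Bogomolov's theorem on minimal reductive reductions \cite{Bo2}, its extensions in \cite{O2} and \cite{BO2}, and the use of reductive group actions in \cite{O1} to prove the splitting theorem. What appears to be new is the observation that, because of Lemma~\ref{l:stab}, the simplest of these tools already suffice when applied to the isomorphism in the definition of finiteness.

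\section{Finite stabilisers and the frame bundle}

Analytic spaces are not assumed to be reduced, and maps between them are morphisms of analytic spaces. A map with source $X$ is $H$\nd invariant if its composites with the action and the projection $H\times X\longrightarrow X$ agree. Formulas such as $\phi(hp)=\phi(p)$ stand for equalities of morphisms, while the \emph{values} of a map are the images of the points of its source. The hypothesis of Theorem~\ref{ti} thus reads, for non-empty $X$:
\begin{equation}\label{e:hyp}
\text{each $H$-invariant holomorphic function on $X$ has only one value.}
\end{equation}
A finite \'etale covering of $X$ is a surjective map which, over small open subspaces $U$ of $X$, is isomorphic to the projection from a finite disjoint union of copies of $U$. If \eqref{e:hyp} holds, the degree of an equivariant finite \'etale map to $X$ and the rank of an equivariant bundle on $X$ are constant, since they are locally constant invariant functions.

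Fix $r\ge1$, and put $V=\C^r$ and $G=\GL_r(\C)$. Polynomials with nonnegative integer coefficients are evaluated on vector spaces and linear maps as on bundles, using $\oplus$ and $\otimes$. In particular each $g\in G$ gives an automorphism $f(g)$ of $f(V)$.

Let $f_1\ne f_2$ be two such polynomials with $f_1(r)=f_2(r)$, and let
\[
Y\,\subset\, W=\Hom(f_1(V),f_2(V))
\]
be the set of linear isomorphisms. It is the complement of a hypersurface in $W$, and hence an affine variety. The group $G$ acts algebraically on the right of $Y$ by
\[
y\cdot g\,=\,f_2(g)^{-1}\circ y\circ f_1(g).
\]

\begin{lem}\label{l:stab}
The stabiliser in $G$ of each point of $Y$ is finite.
\end{lem}

\begin{proof}
Let $K$ be the stabiliser of $y$, so that $y:f_1(V)\longrightarrow f_2(V)$ is an isomorphism of representations of $K$. By the Krull--Schmidt theorem for finite-dimensional representations, we may cancel the summands $V^{\otimes i}$ common to the two sides. This leaves a $K$\nd isomorphism $z:e_1(V)\longrightarrow e_2(V)$, where $e_1\ne e_2$ and no power of $t$ occurs in both $e_1$ and $e_2$. Neither polynomial is zero, because $e_1(r)=e_2(r)$. Their degrees differ, say $\deg e_1>\deg e_2$.

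For a matrix $A=(A_{ij})$ put $N(A)=\sum|A_{ij}|^2$. Then $N(AB)\le N(A)N(B)$, and
\[
N(A\oplus B)=N(A)+N(B),\qquad N(A\otimes B)=N(A)N(B).
\]
For $g\in K$ we have $e_1(g)=z^{-1}e_2(g)z$, and so, using the standard bases,
\[
e_1(N(g))\,\le\, N(z^{-1})\,N(z)\,e_2(N(g)).
\]
As $\deg e_1>\deg e_2$, the function $N$ is bounded on $K$. But $K$ is an algebraic variety, so by Chevalley's theorem the image of each matrix entry $K\longrightarrow\C$ is finite or has finite complement. Being bounded, it is finite. Hence $K$ is finite.
\end{proof}

The next lemma is a standard consequence (compare \cite[Chapter~1, \S2]{MFK}). We use the fact that an orbit of an algebraic group acting on a variety is a smooth locally closed subvariety, whose boundary is a union of orbits of smaller dimension \cite[I.1.8]{Bor}.

\begin{lem}\label{l:sep}
Each orbit $O=y\cdot G$ is a closed submanifold of $Y$, and $g\longmapsto y\cdot g$ is a local isomorphism from $G$ to $O$. Any two distinct orbits are separated by a $G$\nd invariant holomorphic function on $Y$.
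\end{lem}

\begin{proof}
The map $G\longrightarrow O$ is surjective and of constant rank, and its fibres are finite by Lemma~\ref{l:stab}. It is therefore a local isomorphism. In particular all orbits have dimension $r^2$, so that they are all Zariski closed.

Given distinct orbits $O_0$ and $O_1$, the Nullstellensatz now provides a regular function $u$ on the affine variety $Y$ which is $0$ on $O_0$ and $1$ on $O_1$. Its average
\[
y\,\longmapsto\,\int_{\mathrm U(r)}u(y\cdot k)\,dk
\]
over the unitary group is holomorphic, is again $0$ on $O_0$ and $1$ on $O_1$, and is $\mathrm U(r)$\nd invariant. It is then $G$\nd invariant, because a holomorphic function on $G$ which is constant on $\mathrm U(r)$ is constant.
\end{proof}

Let $E$ be an $H$\nd equivariant vector bundle of rank $r$ on $X$. Write $P\longrightarrow X$ for its frame bundle, whose points above $x$ are the isomorphisms $p:V\longrightarrow E_x$. It is a principal $G$\nd bundle, with a left action of $H$ commuting with the right action of $G$. For an equivariant map $a:X'\longrightarrow X$, the bundle $a^*E$ is $H$\nd trivial precisely when there is an $H$\nd equivariant map $X'\longrightarrow P$ over $X$.

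The following lemma serves only for the easier implication of the theorem. It is essentially \cite[Lemma~2.2]{BO1}, and we begin as there with a Galois closure. The successive lifting through infinitesimal neighbourhoods of $X_{\mathrm{red}}$ is replaced by the usual average over a finite group.

\begin{lem}\label{l:av}
Suppose that \eqref{e:hyp} holds, and that $E$ becomes $H$\nd trivial on an $H$\nd equivariant finite \'etale covering $X'$ of $X$. Then there exist a finite group $\Gamma$, a homomorphism $\rho:\Gamma\longrightarrow G$, an $H$\nd equivariant principal $\Gamma$\nd bundle $Q$ over $X$, and an $H$\nd equivariant map $s:Q\longrightarrow P$ over $X$, such that $s(q\gamma)=s(q)\rho(\gamma)$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Let $d$ be the degree of $X'$. The $d$\nd tuples of distinct points in the $d$\nd fold fibre product of $X'$ over $X$ form an $H$\nd equivariant principal bundle under the symmetric group $\mathfrak S_d$. Among its non-empty $H$\nd stable open and closed subspaces choose one, $Q$, of least degree over $X$. Then $Q$ contains no other such subspace. Each translate of $Q$ under $\mathfrak S_d$ is thus equal to $Q$ or disjoint from it, so $Q$ is a principal bundle under its stabiliser $\Gamma\subset\mathfrak S_d$.

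If $u$ is an $H$\nd invariant holomorphic function on $Q$, the coefficients of $\prod_{\gamma\in\Gamma}(t-u(q\gamma))$ descend to $H$\nd invariant functions on $X$. By \eqref{e:hyp}, $u$ has finitely many values. Its level sets are then open, closed and $H$\nd stable, so it has only one value.

Since $Q$ maps to $X'$, there is an $H$\nd equivariant map $s_0:Q\longrightarrow P$ over $X$. Write $s_0(q\gamma)=s_0(q)c_\gamma(q)$. The map $c_\gamma:Q\longrightarrow G$ is $H$\nd invariant, and so has a single value $\rho(\gamma)$. The identity $c_{\gamma\delta}(q)=c_\gamma(q)c_\delta(q\gamma)$ shows that $\rho$ is a homomorphism. Put
\[
s(q)\,=\,\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}s_0(q\gamma)\rho(\gamma)^{-1},
\]
the sum being taken in the vector bundle $\Hom(V,E)$. Then $s$ is $H$\nd equivariant, and $s(q\gamma)=s(q)\rho(\gamma)$. At every point of $Q$ it has the same value as $s_0$, so it factors through the open subspace $P$ of $\Hom(V,E)$.
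\end{proof}

\begin{thm}\label{t:main}
Let $H$ and $X$ be as in Theorem~\ref{ti}. An $H$\nd equivariant vector bundle $E$ on $X$ becomes $H$\nd trivial on some $H$\nd equivariant finite \'etale covering if and only if it is $H$\nd finite.
\end{thm}

\begin{proof}
Both conditions hold if $X$ is empty or $E=0$. We may thus assume that \eqref{e:hyp} holds and that $E$ has constant rank $r\ge1$.

Suppose that such a covering exists, and take $\Gamma$, $\rho$, $Q$ and $s$ as in Lemma~\ref{l:av}. The character of $\rho$ has finitely many values, all algebraic, so some non-zero polynomial in $\mathbb Z[t]$ vanishes on them. Write it as $f_1-f_2$, where the $f_i$ have nonnegative integer coefficients. The representations $f_1(V)$ and $f_2(V)$ of $\Gamma$ have the same character, so there is a $\Gamma$\nd isomorphism $z$ from the first to the second. The isomorphism $f_2(s)\circ z\circ f_1(s)^{-1}$ between the pullbacks of $f_1(E)$ and $f_2(E)$ to $Q$ commutes with both $H$ and $\Gamma$. It descends to $X$, and $E$ is $H$\nd finite.

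Conversely, let $\alpha:f_1(E)\longrightarrow f_2(E)$ be an $H$\nd equivariant isomorphism with $f_1\ne f_2$. Taking the matrix of $\alpha$ in a frame defines a map
\[
\phi:P\longrightarrow Y,\qquad \phi(p)=f_2(p)^{-1}\circ\alpha\circ f_1(p),
\]
which satisfies $\phi(hp)=\phi(p)$ and $\phi(pg)=\phi(p)\cdot g$. For any $G$\nd invariant holomorphic function $u$ on $Y$, the function $u\circ\phi$ descends to an $H$\nd invariant function on $X$, and therefore has only one value. By Lemma~\ref{l:sep}, the values of $\phi$ form a single orbit $O$.

Fix $y\in O$, and let $d$ be the order of its stabiliser. Choose an affine subspace of $W$ through $y$ complementary to the tangent space $T_yO$. Let $S$ be an open ball about $y$ in this subspace, so small that $S\subset Y$ and $S\cap O=\{y\}$. Define
\begin{equation}\label{e:cover}
X'\,=\,\phi^{-1}(S)\,=\,P\times_YS,
\end{equation}
a locally closed analytic subspace of $P$. As $\phi$ is $H$\nd invariant, the action of $H$ on $P$ restricts to $X'$. The inclusion $X'\longrightarrow P$ then shows that the pullback of $E$ to $X'$ is $H$\nd trivial. The points of $X'$ are those at which $\phi$ has the value $y$, so there are exactly $d$ of them above each point of $X$.

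It remains to check that $X'\longrightarrow X$ is finite \'etale near a given point $x_0$ of $X$. Over a neighbourhood $U$ of $x_0$ we have $P=U\times G$ and $\phi(x,g)=\psi(x)\cdot g$ for some $\psi:U\longrightarrow Y$. After shrinking $U$, we may embed it as a closed subspace of an open set $D\subset\C^m$ to which $\psi$ extends. The same formula then extends $\phi$ to a map of manifolds
\[
\widetilde\phi:D\times G\longrightarrow Y.
\]
Let $(x_0,g_1),\dots,(x_0,g_d)$ be the points of $X'$ above $x_0$. At each of them the derivative of $\widetilde\phi$ along $G$ is, by Lemma~\ref{l:sep}, an isomorphism onto the complement $T_yO$ of $T_yS$. Apply the implicit function theorem to the composites of $\widetilde\phi$ with the $r^2$ affine linear equations of $S$. After shrinking $D$ and $U$, we obtain disjoint open neighbourhoods $B_i$ of the $g_i$ such that $\widetilde\phi^{-1}(S)\cap(D\times B_i)$ is, as an analytic subspace, the graph of a map $D\longrightarrow B_i$. Restricting these graphs to $U$ gives $d$ disjoint open subspaces of $X'$, each mapping isomorphically onto $U$. They exhaust the part of $X'$ above $U$, because every fibre has exactly $d$ points.
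\end{proof}

If $X$ is reduced then so is $X'$, and \eqref{e:cover} is just the fibre $\phi^{-1}(y)$. It is then an $H$\nd equivariant reduction of the structure group of $E$ to the finite stabiliser of $y$.

For non-reduced $X$ the map $\phi$ need not factor through the submanifold $O$, although its values lie there, and this is the reason for using $S$. For example, let $X$ be the point with local ring $\C[\varepsilon]/(\varepsilon^2)$, let $H$ be trivial, and take $E=\sO_X$, $f_1=2t$, $f_2=2$ and $\alpha=\operatorname{diag}(1,1+\varepsilon)$. Then $P=X\times\C^*$ and $\phi=\operatorname{diag}(g,(1+\varepsilon)g)$. The fibre of $\phi$ above the identity matrix is defined by $g=1$ and $\varepsilon=0$, and is not \'etale over $X$. A transversal $S$ consisting of matrices with upper left entry $1$ imposes only the equation $g=1$, and gives $X'\cong X$.

\begin{thebibliography}{MFK}

\bibitem[AK]{AK} Y.~Andr\'e and B.~Kahn, \emph{Nilpotence, radicaux et structures mono\"{\i}dales} (with an appendix by P.~O'Sullivan), Rend. Sem. Mat. Univ. Padova \textbf{108} (2002), 107--291.

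\bibitem[Bi]{Bi} I.~Biswas, \emph{\'Etale triviality of finite vector bundles over compact complex manifolds}, Adv. Math. \textbf{369} (2020), 107167.

\bibitem[BD]{BD} I.~Biswas and S.~Dumitrescu, \emph{Holomorphic $G$-structures and foliated Cartan geometries on compact complex manifolds}, arXiv:2107.00902.

\bibitem[BHS]{BHS} I.~Biswas, Y.~I.~Holla and G.~Schumacher, \emph{On a characterization of finite vector bundles as vector bundles admitting a flat connection with finite monodromy group}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3661--3669.

\bibitem[BO1]{BO1} I.~Biswas and P.~O'Sullivan, \emph{\'Etale triviality of finite equivariant vector bundles}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Article 16.

\bibitem[BO2]{BO2} I.~Biswas and P.~O'Sullivan, \emph{Pullback of principal bundles along proper morphisms}, arXiv:2303.09006.

\bibitem[BP]{BP} I.~Biswas and V.~P.~Pingali, \emph{A characterization of finite vector bundles on Gauduchon astheno-K\"ahler manifolds}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018); arXiv:1711.07169.

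\bibitem[Bo1]{Bo1} F.~A.~Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR-Izv. \textbf{13} (1979), 499--555.

\bibitem[Bo2]{Bo2} F.~A.~Bogomolov, \emph{Stable vector bundles on projective surfaces}, Russian Acad. Sci. Sb. Math. \textbf{81} (1995), 397--419.

\bibitem[Bor]{Bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[De]{De} P.~Deligne, \emph{Cat\'egories tannakiennes}, in: The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990, 111--195.

\bibitem[Lu]{Lu} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[MFK]{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[No1]{No1} M.~V.~Nori, \emph{On the representations of the fundamental group}, Compositio Math. \textbf{33} (1976), 29--41.

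\bibitem[No2]{No2} M.~V.~Nori, \emph{The fundamental group-scheme}, Proc. Indian Acad. Sci. Math. Sci. \textbf{91} (1982), 73--122.

\bibitem[O1]{O1} P.~O'Sullivan, \emph{The structure of certain rigid tensor categories}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 557--562.

\bibitem[O2]{O2} P.~O'Sullivan, \emph{Principal bundles under reductive groups}, arXiv:1506.07828.

\bibitem[RR]{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem[We]{We} A.~Weil, \emph{G\'en\'eralisation des fonctions ab\'eliennes}, J. Math. Pures Appl. \textbf{17} (1938), 47--87.

\end{thebibliography}

\end{document}
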